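\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}[1][Proof]{\medskip\par\noindent{\bf #1:}\ }{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\E}{\mathbb{E}}

\title{The Causal Rate-Distortion Function of \\ Binary and Symmetric Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider causal source coding in the sense of Neuhoff and Gilbert, where each reproduction letter depends only on the present and past of the source, and the rate is the entropy rate of the reproduction. The optimal tradeoff between rate and distortion has been known since 1982 for memoryless sources, and has remained open for Markov sources. We determine it at every distortion level for two families. For a binary Markov source with any distortion measure, we show that causal coding is equivalent to a timing problem, in which only the times at which the source is revealed are chosen. This gives an explicit formula in two integer waiting times. For a positively correlated $q$-ary symmetric Markov source with Hamming distortion, a code can also reveal the source partially. We prove that this never helps: the tradeoff is the polygon whose vertices are achieved by sampling every $k$th letter and holding it. We compare the result with the nonanticipative lower bound, and extend the binary result to zero-delay variable-rate codes.
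\end{abstract}

\section{Introduction}

We consider lossy compression in which the reproduction of a source letter may not depend on future letters. Neuhoff and Gilbert \cite{ng82} formulated this problem. We call the least rate of such codes at a given distortion the causal rate-distortion function. It is understood in two extreme cases. When the source has no memory, \cite{ng82} showed that it is optimal to time-share two entropy-coded scalar quantizers. When a real-valued stationary source is coded at vanishing distortion, \cite{lz06} showed that uniform quantization followed by entropy coding is asymptotically optimal. For sources with memory at general distortion the problem is open; see, e.g., the discussion in \cite{do12}. In this paper, we solve it for binary and for symmetric Markov sources.

The Markov case is as old as the problem itself. Reference \cite{piret79} evaluated a class of causal encoders on the binary symmetric Markov source, and \cite{gn79} gave bounds for Markov sources. The standard converse is the nonanticipative rate-distortion function \cite{gp73}, which replaces entropy by mutual information, and is evaluated for the binary symmetric Markov source in \cite{skc14}. Bounds of this type can be approached within an additive logarithmic gap \cite{ack26}, but are not tight in general. A second line of work \cite{wit79,wv83,bmt01,km12,wly17} finds the structure of optimal codes, and reduces their design to a dynamic program over posterior distributions. For the related fixed-rate zero-delay problem, \cite{wly17} points out that a single-letter characterization is available only for independent and identically distributed (i.i.d.) sources. Even without causality, the closed form of \cite{gray70} for the binary symmetric Markov source holds only at small distortion.

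The difficulty is that a coarse description of the present letter makes later letters more expensive to describe. The decoder's posterior is therefore a state which has memory, takes a continuum of values, and is steered by the code. Tutuncuoglu, Ozel, Yener and Ulukus \cite{toyu13} met a similar difficulty in a channel coding problem, where the state is a unit-sized battery. They observed that a transmitted $1$ is an event which the receiver sees and which resets the state. Indexing time by these events turns their channel into a timing channel in the sense of \cite{av96}, whose capacity is a ratio of information per cycle to time per cycle. We carry their idea over to source coding, where the resetting event is a reproduction letter from which the decoder learns the current source letter.

We first show that, for a binary source, nothing is learned between resets. This yields an equivalent timing problem, which we solve in Theorem~\ref{thm_binary}. With three or more letters the decoder can learn something without a reset, and timing alone is not optimal in general. Our main result, Theorem~\ref{thm_sym}, is that it is nevertheless optimal for every positively correlated symmetric Markov source. For the converse, we give a separate clock to each letter other than the most likely one, and average the values of the resulting timing problems. Sampling and holding is of course an old scheme; our contribution is its optimality among all causal codes. To our knowledge, these are the first exact evaluations of the function of \cite{ng82}, at all distortions, for Markov sources with positive transition probabilities that are not i.i.d. Finally, we extend the binary result to the zero-delay model of \cite{km12}.

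\section{The Source Model}
\label{sect_model}

Consider a stationary Markov chain $\{X_t\}_{t\in\mathbb{Z}}$ on a finite alphabet $\mathcal{X}$, whose transition matrix $P$ has positive entries. The reproduction alphabet $\mathcal{Y}$ is finite, and $d:\mathcal{X}\times\mathcal{Y}\to[0,\infty)$ is the distortion measure. A causal code is a sequence of measurable maps
\begin{equation}
Y_t=f_t(\ldots,X_{t-1},X_t),\qquad t\geq1.
\end{equation}
The reproduction is conveyed to the decoder by a lossless code. Accordingly, the rate and the distortion of the code are
\begin{equation}
\limsup_{n\to\infty}\frac{H(Y^n)}{n},\qquad
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E[d(X_t,Y_t)].
\end{equation}
The causal rate-distortion function $R_c(D)$ is the infimum of the rates of causal codes with distortion at most $D$. The range of interest is $D_{\min}\leq D\leq D_{\max}$, where $D_{\min}=\E[\min_y d(X_1,y)]$ and $D_{\max}=\min_y\E[d(X_1,y)]$. Logarithms are natural, and $h(\cdot)$ is the binary entropy function.

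Codes of finite length that use only the letters in their own block can be concatenated. By stationarity, their distortions add, and their entropies at most add. Hence, convex combinations of their per-letter distortion and entropy pairs are achievable. Limits of such combinations are achievable as well, by repeating each block of an approximating sequence often enough before passing to the next. We refer to both operations as time-sharing.

For the converses, we fix $\lambda\geq0$ and bound
\begin{equation}
J_n=H(Y^n)+\lambda\sum_{t=1}^n\E[d(X_t,Y_t)].
\end{equation}
If $J_n\geq ng-O(1)$ for all causal codes, then $R_c(D)\geq g-\lambda D$.

\subsection{Codes That Use Only the Current Letter}

The following reduction is of the type established in \cite{wit79,wv83}, and in \cite{bmt01,km12} for entropy and length costs. We include a short proof for our setting.

\begin{lemma}
\label{lem_current}
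For every $n$, $\lambda\geq 0$ and causal code, there is a code of the form
\begin{equation}
\label{eqn_current}
Y_t=f_t(X_t,Y^{t-1}),\qquad 1\leq t\leq n,
\end{equation}
whose $J_n$ is no larger.
\end{lemma}

\begin{Proof}
Let $Q$ be the distribution of $Y^n$ under the given code, with $Q(\cdot|y^{t-1})$ chosen arbitrarily on histories of probability zero. Keeping $Q$ fixed, define for any causal code
\begin{equation}
J_n^Q=\sum_{t=1}^n\E\big[-\log Q(Y_t|Y^{t-1})+\lambda d(X_t,Y_t)\big].
\end{equation}
Since relative entropy is nonnegative, $J_n\leq J_n^Q$, with equality for the given code. Under any causal code, the distribution of $X_{t+1}$ given all source and reproduction letters up to time $t$ is $P(X_t,\cdot)$. Minimizing $J_n^Q$ is thus a finite-horizon Markov decision problem with finite state $(X_t,Y^{t-1})$, action $Y_t$ and costs in $[0,\infty]$. Backward induction gives a minimizer of the form (\ref{eqn_current}). Its $J_n$ is at most its $J_n^Q$, which is at most the $J_n$ of the given code.
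\end{Proof}

\section{Equivalent Timing Problem}
\label{sect_timing}

In this section and the next, $\mathcal{X}=\{0,1\}$, $P(0,1)=\alpha$ and $P(1,0)=\beta$, with $\alpha,\beta\in(0,1)$. Let $\theta=1-\alpha-\beta$. The probability that the source differs from $x$, $k$ steps after being at $x$, is $p_x(k)\in(0,1)$, where
\begin{equation}
p_0(k)=\frac{\alpha(1-\theta^k)}{\alpha+\beta},\qquad
p_1(k)=\frac{\beta(1-\theta^k)}{\alpha+\beta}.
\end{equation}
A decoder that learns that the current letter is $x$, and then learns nothing more, has least total distortion
\begin{equation}
\label{eqn_Delta}
\Delta_x(k)=\sum_{j=0}^{k-1}\min_{y}\sum_{x'}P^j(x,x')\,d(x',y)
\end{equation}
over $k$ letters.

A \emph{timing policy} on $n$ letters starts from a deterministic time $t_1\in\{1,\ldots,n+1\}$. As long as $t_i\leq n$, it reads the sample $S_i=X_{t_i}$ and chooses a waiting time $T_i\geq1$ as a function of $S^i$, such that $t_{i+1}=t_i+T_i\leq n+1$. Let $N$ be the number of samples, so that $t_{N+1}=n+1$. The entropy cost and the distortion cost of the policy are
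\begin{align}
\mathcal{H}&=\E\sum_{i=1}^N h\big(p_{S_i}(T_i)\big),\\
\mathcal{D}&=(t_1-1)D_{\max}+\E\sum_{i=1}^N\Delta_{S_i}(T_i).
\end{align}
The next lemma is the source coding counterpart of the equivalence in \cite[Lemma 1]{toyu13}.

\begin{lemma}
\label{lem_timing}
For every code of the form (\ref{eqn_current}), there is a timing policy with $H(Y^n)\geq\mathcal{H}-\log2$ and $\sum_{t}\E[d(X_t,Y_t)]\geq\mathcal{D}$. Conversely, for every timing policy, there is a causal code with $H(Y^n)\leq\mathcal{H}+\log2$ and $\sum_t\E[d(X_t,Y_t)]=\mathcal{D}$.
\end{lemma}

\begin{Proof}
Consider first any timing policy. The event $\{S^i=s^i\}$ fixes $t_i$, $T_i$ and $X_{t_i}$, and depends only on the source up to time $t_i$. Given this event, $X_{t_i+j}$ therefore has distribution $P^j(s_i,\cdot)$. This has two consequences. First, by the chain rule, the entropy of the list of all samples is
\begin{equation}
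H(X_{t_1})+\E\sum_{i=1}^{N-1}h\big(p_{S_i}(T_i)\big),
\end{equation}
or zero if $t_1=n+1$, and this is within $\log 2$ of $\mathcal{H}$. Second, $\mathcal{D}$ is the least total distortion among reproductions in which $Y_t$ is a function of the samples taken up to time $t$. The minimizing reproduction is a causal code, which proves the second claim.

Now take a code of the form (\ref{eqn_current}). As $\mathcal{X}$ has two letters, the map $f_t(\cdot,Y^{t-1})$ is either constant or one-to-one. In the latter case we call $t$ a \emph{reset}. Whether $t$ is a reset is determined by $Y^{t-1}$. If it is not, $Y_t$ is determined by $Y^{t-1}$. If it is, $Y_t$ and $X_t$ determine each other given $Y^{t-1}$. By induction, $Y^t$ and the list of source letters at the resets up to time $t$ determine each other. Moreover, the first reset time is deterministic, and at each reset this list determines the time of the next one, which we set to $n+1$ if there is none. The resets thus form a timing policy, and the first claim follows from the same two consequences.
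\end{Proof}

\section{The Causal Rate-Distortion Function}
\label{sect_binary}

Consider the policy that waits $k$ steps after reading a $0$, and $l$ steps after reading a $1$. Its samples form a Markov chain with stationary distribution proportional to $(p_1(l),p_0(k))$. Dividing the mean costs per cycle by the mean cycle length, we define
\begin{align}
R(k,l)&=\frac{p_1(l)\,h(p_0(k))+p_0(k)\,h(p_1(l))}{p_1(l)\,k+p_0(k)\,l},\label{eqn_Rkl}\\
D(k,l)&=\frac{p_1(l)\,\Delta_0(k)+p_0(k)\,\Delta_1(l)}{p_1(l)\,k+p_0(k)\,l}.
\end{align}

\begin{theorem}
\label{thm_binary}
For a binary Markov source with any distortion measure, the graph of $R_c$ on $[D_{\min},D_{\max}]$ is the lower boundary of the closed convex hull of the points $(D(k,l),R(k,l))$, $k,l\geq1$. That is,
\begin{equation}
\label{eqn_binary}
R_c(D)=\sup_{\lambda\geq0}\,\inf_{k,l\geq1}\big[R(k,l)+\lambda(D(k,l)-D)\big].
\end{equation}
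\end{theorem}

\begin{Proof}
We have $D(1,1)=D_{\min}$, and $(D(k,k),R(k,k))$ tends to $(D_{\max},0)$ as $k\to\infty$. The lower boundary is therefore a closed, convex and nonincreasing function on $[D_{\min},D_{\max}]$. It equals the right side of (\ref{eqn_binary}) by convex duality.

For the converse, fix $\lambda\geq0$ and let
\begin{align}
g&=\inf_{k,l}\,[R(k,l)+\lambda D(k,l)]\leq\lambda D_{\max},\\
C_x(k)&=h(p_x(k))+\lambda\Delta_x(k).
\end{align}
The inequality $R(k,l)+\lambda D(k,l)\geq g$ can be written as
\begin{equation}
\label{eqn_separate}
\frac{C_0(k)-gk}{p_0(k)}+\frac{C_1(l)-gl}{p_1(l)}\geq0 .
\end{equation}
Let $v$ be the infimum of the second fraction over $l$, which is finite by (\ref{eqn_separate}). The first fraction is then at least $-v$ for every $k$. These two bounds together state that
\begin{equation}
\label{eqn_cycle}
C_x(k)\geq gk+v\,\E[X_0-X_k\,|\,X_0=x]
\end{equation}
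for all $x$ and $k$. Apply (\ref{eqn_cycle}) to each cycle of a timing policy, conditionally on $S^i$. The terms in $v$ telescope, and we obtain
\begin{align}
\mathcal{H}+\lambda\mathcal{D}&\geq (t_1-1)\lambda D_{\max}+(n+1-t_1)g\nonumber\\
&\quad+v\,\E[X_{t_1}-X_{n+1}]\ \geq\ ng,
\end{align}
where the expectation vanishes because $t_1$ is deterministic and the source is stationary. By Lemmas~\ref{lem_current} and \ref{lem_timing}, every causal code has $J_n\geq ng-\log2$, which proves the converse.

For the direct part, use the $(k,l)$ policy with $t_1=1$, cutting the last cycle at $n+1$. The latest sample and its age form a finite irreducible Markov chain. By the ergodic theorem, the expected numbers of samples equal to $0$ and to $1$, divided by $n$, converge to $p_1(l)/L$ and $p_0(k)/L$, where $L=p_1(l)k+p_0(k)l$. Hence, $\mathcal{H}/n\to R(k,l)$ and $\mathcal{D}/n\to D(k,l)$. Lemma~\ref{lem_timing} and time-sharing complete the proof.
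\end{Proof}

\section{Symmetric Sources with Larger Alphabets}
\label{sect_sym}

When $|\mathcal{X}|\geq3$, the map $f_t(\cdot,Y^{t-1})$ can merge some letters and separate others, and this can be strictly useful. For instance, take an i.i.d. source with probabilities $(\frac{1-\epsilon}{2},\frac{1-\epsilon}{2},\epsilon)$ and Hamming distortion. Merging the rare letter with a frequent one costs distortion $\epsilon$ and saves rate of order $\epsilon\log(1/\epsilon)$, whereas skipping samples saves only $O(\epsilon)$. We will see that no such gain exists for symmetric sources.

Let $\mathcal{X}=\mathcal{Y}=\{1,\ldots,q\}$ with $q\geq2$, let $d$ be the Hamming distortion, and let
\begin{equation}
\label{eqn_P}
P(x,x')=\theta\,\mathbf{1}\{x=x'\}+\frac{1-\theta}{q},\qquad 0<\theta<1.
\end{equation}
Put $c=1-1/q=D_{\max}$. For $\rho\in[0,1]$, let $\pi_\rho$ be the distribution with mass $a(\rho)=1/q+c\rho$ on one letter and mass $(1-\rho)/q$ on each of the others. Its entropy is
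\begin{equation}
\phi(\rho)=h\big(c(1-\rho)\big)+c(1-\rho)\log(q-1).
\end{equation}
Since $\pi_\rho P=\pi_{\theta\rho}$, the posterior $j$ steps after a sample is $\pi_{\theta^j}$, and holding the sample is then wrong with probability $c(1-\theta^j)$. Sampling every $k$th letter and holding it therefore achieves
\begin{equation}
\label{eqn_vertices}
R_k=\frac{\phi(\theta^k)}{k},\qquad
D_k=c\left(1-\frac{1-\theta^k}{k(1-\theta)}\right).
\end{equation}
Here, $D_k$ is the average of $c(1-\theta^j)$ over $0\leq j<k$, so it increases strictly from $D_1=0$ to $c$.

\begin{theorem}
\label{thm_sym}
For the source (\ref{eqn_P}) with Hamming distortion, $R_c$ is the linear interpolation of the points $(D_k,R_k)$. That is, for every $k\geq1$ and $D_k\leq D\leq D_{k+1}$,
\begin{equation}
R_c(D)=\frac{(D_{k+1}-D)R_k+(D-D_k)R_{k+1}}{D_{k+1}-D_k}.
\end{equation}
\end{theorem}

The direct part follows by time-sharing the periods $k$ and $k+1$. We prove the converse in the next section.

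\section{A Matching Lower Bound}
\label{sect_lb}

Fix $k\geq1$, and let $R+\lambda D=g$ be the line through $(D_k,R_k)$ and $(D_{k+1},R_{k+1})$. We will show that $\lambda>0$, and that $J_n\geq ng$ for every causal code. The outline is the usual verification argument of average-cost dynamic programming \cite{put94}, and the work is in finding the potential function. We first study the timing problem, in which only the posteriors $\pi_\rho$ occur. We then use its value to build a potential on all posteriors.

\subsection{The Value of the Timing Problem}

Let $e(\rho)=\lambda c(1-\rho)-g$ be the cost, in excess of $g$, of holding for one step with posterior $\pi_\rho$. Holding for $m$ steps and then revealing the source costs
\begin{equation}
V_m(\rho)=\sum_{j=0}^{m-1}e(\theta^j\rho)+\phi(\theta^m\rho).
\end{equation}
Define the value $V$, and the saving $U$ over revealing at once, by
\begin{equation}
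V=\inf_{m\geq0}V_m,\qquad U=\phi-V.
\end{equation}

\begin{lemma}
\label{lem_value}
We have $\lambda>0$, and:
\begin{enumerate}
\item[(a)] $V$ is the minimum of $V_0,\ldots,V_k$. It is continuous and concave, and $V(\rho)\leq e(\rho)+V(\theta\rho)$.
\item[(b)] $U\geq0$, and $U(0)=U(1)=0$.
\item[(c)] $U(\rho)/(1-\rho)$ is nondecreasing on $[0,1)$.
\end{enumerate}
\end{lemma}

\begin{Proof}
The function $\phi$ is continuous and decreasing on $[0,1]$. For $\rho<1$, we have $\phi'(\rho)=c\log\frac{1-\rho}{q\,a(\rho)}$, and thus
\begin{align}
\phi''(\rho)&=-\frac{c}{a(\rho)(1-\rho)},\label{eqn_second}\\
\phi(\rho)+(1-\rho)\phi'(\rho)&=-\log a(\rho).\label{eqn_tangent}
\end{align}
Let $r(\rho)=\phi(\rho)-\phi(\theta\rho)-e(\rho)$ and
\begin{equation}
U_m(\rho)=\phi(\rho)-V_m(\rho)=\sum_{j=0}^{m-1}r(\theta^j\rho),
\end{equation}
so that $U=\sup_m U_m$. Both $\rho/a(\rho)$ and $\rho/(1-\rho)$ are strictly increasing, so $\rho^2\phi''(\rho)$ is strictly decreasing by (\ref{eqn_second}). It follows that $r''(\rho)=\phi''(\rho)-\theta^2\phi''(\theta\rho)<0$ on $(0,1)$. Hence, $r$ is strictly concave, and every $U_m$ is concave.

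Put $\sigma=\theta^k$. By (\ref{eqn_vertices}), $U_m(1)=m(g-R_m-\lambda D_m)$, which vanishes for $m=k$ and $m=k+1$. Therefore,
\begin{equation}
\label{eqn_tie}
U_k(1)=\sum_{j=0}^{k-1}r(\theta^j)=0,\qquad r(\sigma)=0.
\end{equation}
At least one term of this sum is nonnegative, so $r\geq0$ at some point to the right of $\sigma$. By strict concavity, the set where $r\geq0$ is an interval $[\sigma,\sigma']$. In particular,
\begin{equation}
0<r(\sigma)-r(0)=\phi(\sigma)-\phi(\theta\sigma)+\lambda c\sigma,
\end{equation}
which gives $\lambda>0$.

As $j$ increases, the terms $r(\theta^j\rho)$ are negative while $\theta^j\rho>\sigma'$, nonnegative while $\theta^j\rho\in(\sigma,\sigma']$, and nonpositive afterwards. The largest partial sum is thus either the empty one, or the one with $m$ terms, where $m$ is least with $\theta^m\rho\leq\sigma$. Consequently, $U=0$ on $[0,\sigma]$, and for $1\leq m\leq k$,
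\begin{equation}
\label{eqn_pieces}
U=\max\{0,U_m\}\ \text{ on }\ I_m=(\theta^{k-m+1},\theta^{k-m}].
\end{equation}
Together with (\ref{eqn_tie}), this proves (b). It also shows that $V$ is the minimum of the continuous concave functions $V_0,\ldots,V_k$. The inequality in (a) follows from $V_{m+1}(\rho)=e(\rho)+V_m(\theta\rho)$.

For (c), by (\ref{eqn_pieces}) and the continuity of $U$, it suffices to show that $U_m(\rho)/(1-\rho)$ is nondecreasing on $I_m\setminus\{1\}$. Its derivative has the sign of
\begin{equation}
\tau_m(\rho)=U_m(\rho)+(1-\rho)U_m'(\rho),
\end{equation}
which is the tangent to $U_m$ at $\rho$, evaluated at $1$. For $m=k$, concavity gives $\tau_k(\rho)\geq U_k(1)=0$.

Let $m<k$. Since $\tau_m'=(1-\rho)U_m''\leq0$, we only need to check the right endpoint of $I_m$. This endpoint is $\sigma/s$, where $s=\theta^m\in[\sigma,1]$. Let $\ell(u)=\phi(\sigma)+(u-\sigma)\phi'(\sigma)$. Then
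\begin{align}
\tau_m(\sigma/s)&=-\log a(\sigma/s)-\sum_{j=0}^{m-1}e(\theta^j)-\ell(s)\label{eqn_t1}\\
&=-\log a(\sigma/s)+V_{k-m}(s)-\ell(s)\label{eqn_t2}\\
&\geq-\log a(\sigma/s)+V(s)-\ell(s),\label{eqn_t3}
\end{align}
where (\ref{eqn_t1}) follows from (\ref{eqn_tangent}) and the fact that $e$ is affine, and (\ref{eqn_t2}) follows from $0=V_k(1)=\sum_{j<m}e(\theta^j)+V_{k-m}(s)$.

Regard (\ref{eqn_t3}) as a function $\Phi(s)$ of a real variable $s\in[\sigma,1]$. Its first term is $\log s-\log(s/q+c\sigma)$, which has second derivative $-s^{-2}+(s+qc\sigma)^{-2}<0$. Since $V$ is concave and $\ell$ is affine, $\Phi$ is concave. At the left end, $a(1)=1$ and $V(\sigma)=\phi(\sigma)=\ell(\sigma)$, so $\Phi(\sigma)=0$. At the right end, $V(1)=0$, and $\ell(1)=-\log a(\sigma)$ by (\ref{eqn_tangent}), so $\Phi(1)=0$. Hence, $\Phi\geq0$ on $[\sigma,1]$, which proves (c).
\end{Proof}

\subsection{One Clock for Each Letter}

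We work with unnormalized posteriors, i.e., row vectors $\mu\in[0,\infty)^q$ with total mass $|\mu|$. Let $\eta(u)=-u\log u$. For $A\geq B\geq0$ with $A>0$, the vector $(A,B,\ldots,B)$ equals $M\pi_\rho$, where $M=A+(q-1)B$ and $\rho=(A-B)/M$. Define
\begin{equation}
w(A,B)=M\,U(\rho)\geq0.
\end{equation}
By Lemma~\ref{lem_value}(b), $w(A,0)=0$. For $B>0$, we have $w(A,B)=qB\,U(\rho)/(1-\rho)$, and $\rho=1-qB/M$ increases with $A$. By Lemma~\ref{lem_value}(c), $w(A,B)$ is therefore nondecreasing in $A$.

For $\mu\neq0$, let $x^*$ be the index of a largest entry, and define
\begin{equation}
\label{eqn_F}
F(\mu)=\sum_{x}\eta(\mu_x)-\frac{1}{q-1}\sum_{x\neq x^*}w(\mu_{x^*},\mu_x).
\end{equation}
This does not depend on how ties are broken. We set $F(0)=0$. In the timing problem, the ratio $\mu_x/\mu_{x^*}$ is the same for all $x\neq x^*$, and measures the time since the last reset. In (\ref{eqn_F}), each letter reads this time from its own ratio. The next lemma shows that no partition of the alphabet lowers $F$, and that one step of the source lowers it by at most the excess cost of that step.

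\begin{lemma}
\label{lem_potential}
For every $\mu\in[0,\infty)^q$:
\begin{enumerate}
\item[(a)] If $\mu=\sum_i\mu^{(i)}$ and the vectors $\mu^{(i)}$ have disjoint supports, then $F(\mu)\leq\sum_iF(\mu^{(i)})$.
\item[(b)] $F(\mu)\leq\lambda(|\mu|-\max_x\mu_x)-g|\mu|+F(\mu P)$.
\end{enumerate}
\end{lemma}

\begin{Proof}
Assume $\mu\neq0$, and let $A=\mu_{x^*}$.

(a) The $\eta$ terms on the two sides agree. In each nonzero $\mu^{(i)}$, choose a largest entry $A_i\leq A$, at an index $x_i$, taking $x_i=x^*$ for the part whose support contains $x^*$. Since $w(A_i,0)=0$, only indices $x\neq x_i$ in the support of $\mu^{(i)}$ contribute $w$ terms to $F(\mu^{(i)})$. These indices differ from $x^*$, each occurs for only one $i$, and $w(A_i,\mu_x)\leq w(A,\mu_x)$. As $w\geq0$, the total amount subtracted in $\sum_iF(\mu^{(i)})$ is at most the amount subtracted in $F(\mu)$.

(b) Let $\langle\cdot\rangle$ denote the average over the $q-1$ indices $x\neq x^*$. Put
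\begin{equation}
z_x=A-\mu_x,\qquad M_x=A+(q-1)\mu_x,
\end{equation}
and let $\bar z=\langle z_x\rangle$ and $\bar M=\langle M_x\rangle=|\mu|$. For $0\leq z\leq M$ with $M>0$, define
\begin{equation}
G(z,M)=\eta(M)+M\,V(z/M).
\end{equation}
Since $\eta(A)+(q-1)\eta(\mu_x)=\eta(M_x)+M_x\phi(z_x/M_x)$, we can write (\ref{eqn_F}) as $F(\mu)=\langle G(z_x,M_x)\rangle$. The entries of $\mu P$ are $\theta\mu_x+(1-\theta)\bar M/q$, so $x^*$ still indexes a largest entry, and
\begin{equation}
F(\mu P)=\langle G(\theta z_x,M_x')\rangle,
\end{equation}
where $M_x'=\theta M_x+(1-\theta)\bar M$. By Lemma~\ref{lem_value}(a),
\begin{align}
F(\mu)&\leq\langle M_x\,e(z_x/M_x)\rangle+\langle G(\theta z_x,M_x)\rangle\\
&=\lambda(|\mu|-A)-g|\mu|+\langle G(\theta z_x,M_x)\rangle,
\end{align}
where we used $c(M_x-z_x)=(q-1)\mu_x$. It remains to prove
\begin{equation}
\label{eqn_exchange}
\langle G(\theta z_x,M_x')-G(\theta z_x,M_x)\rangle\geq0.
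\end{equation}

For $M$ between $M_x$ and $\bar M$, we have $M\geq A\geq z_x$. Thus, (\ref{eqn_exchange}) involves $V$ only on $[0,\theta]$, where it is Lipschitz, being a minimum of finitely many smooth functions. The right derivative of $G$ in $M$ is
\begin{equation}
\Gamma(z,M)=-1-\log M+\psi(z/M),
\end{equation}
where $\psi(\rho)=V(\rho)-\rho V'_-(\rho)$, $V'_-$ is the left derivative, and $\psi(0)=V(0)$. As $V$ is concave, $\psi$ is nondecreasing. Hence, $\Gamma$ is nondecreasing in $z$ and nonincreasing in $M$.

Let $\kappa=\Gamma(\theta\bar z,\bar M)$, and note that $M_x=qA-(q-1)z_x$. If $M_x\leq\bar M$, then $z_x\geq\bar z$ and $M_x\leq M_x'\leq\bar M$, so that $\Gamma(\theta z_x,\cdot)\geq\kappa$ on $[M_x,M_x']$. If $M_x\geq\bar M$, then $z_x\leq\bar z$ and $\bar M\leq M_x'\leq M_x$, so that $\Gamma(\theta z_x,\cdot)\leq\kappa$ on $[M_x',M_x]$. In both cases, integration gives
\begin{equation}
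G(\theta z_x,M_x')-G(\theta z_x,M_x)\geq\kappa\,(M_x'-M_x).
\end{equation}
The right side averages to zero, which proves (\ref{eqn_exchange}).
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{thm_sym}]
Since $\lambda>0$, Lemma~\ref{lem_current} lets us take a code of the form (\ref{eqn_current}). Let $\mu[y^t]$ be the vector with entries $\Pr[X_t=x,Y^t=y^t]$, and let
\begin{equation}
F_t=\sum_{y^t}F(\mu[y^t]),\qquad F_t^+=\sum_{y^t}F(\mu[y^t]P).
\end{equation}
The probability that $Y^t=y^t$ and $X_t\neq y_t$ is at least $|\mu[y^t]|-\max_x\mu[y^t]_x$. Lemma~\ref{lem_potential}(b) therefore gives
\begin{equation}
\label{eqn_step}
F_t\leq\lambda\Pr[X_t\neq Y_t]-g+F_t^+.
\end{equation}
By the Markov property, $\mu[y^t]P=\sum_{y_{t+1}}\mu[y^{t+1}]$ for $t<n$. By (\ref{eqn_current}), the vectors in this sum have disjoint supports, so $F_t^+\leq F_{t+1}$ by Lemma~\ref{lem_potential}(a). In the same way, the vectors $\mu[y_1]$ split the uniform distribution $\pi_0$, so $F_1\geq F(\pi_0)=\log q$. At the other end, $w\geq0$ gives
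\begin{equation}
F_n^+\leq H(Y^n,X_{n+1})\leq H(Y^n)+\log q.
\end{equation}
Summing (\ref{eqn_step}) over $t$, we obtain
\begin{equation}
H(Y^n)+\lambda\sum_{t=1}^n\Pr[X_t\neq Y_t]\geq ng.
\end{equation}
Hence, $R_c(D)\geq g-\lambda D$, which meets the direct part on $[D_k,D_{k+1}]$.
\end{Proof}

We note that the bound holds at every block length. By conditioning, it also holds for codes that use shared randomness independent of the source.

\section{Numerical Results}
\label{sect_numerical}

In this section, we take the binary symmetric Markov source with flip probability $p=(1-\theta)/2<1/2$ and Hamming distortion. We compare $R_c$ with the rate $R_{TS}(D)=(1-2D)h(p)$ of time-sharing memoryless quantizers, which is the optimal scheme for i.i.d. sources \cite{ng82}, and with the nonanticipative lower bound \cite{skc14}
\begin{equation}
R_{NA}(D)=h(p+D-2pD)-h(D).
\end{equation}
Table~\ref{tab_rates} lists the three rates for $p=0.1$.

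\begin{table}[t]
\caption{Rates in bits per letter for $q=2$ and $p=0.1$.}
\label{tab_rates}
\centering
\begin{tabular}{c|c|ccc}
$k$ & $D_k$ & $R_{NA}$ & $R_c$ & $R_{TS}$\\ \hline
1 & 0 & 0.469 & 0.469 & 0.469\\
2 & 0.050 & 0.298 & 0.340 & 0.422\\
3 & 0.093 & 0.221 & 0.267 & 0.381\\
5 & 0.164 & 0.136 & 0.184 & 0.315\\
10 & 0.277 & 0.055 & 0.099 & 0.209
\end{tabular}
\end{table}

The gap to the lower bound has a geometric description. With $\rho=1-2D$, we have $R_{NA}(D)=\phi(\theta\rho)-\phi(\rho)$, which is strictly convex by the proof of Lemma~\ref{lem_value}. The vertex $(D_k,R_k)$ is the centroid of the $k$ points of this curve with $\rho=1,\theta,\ldots,\theta^{k-1}$. By Theorem~\ref{thm_sym}, $R_c(D)>R_{NA}(D)$ for all $0<D<1/2$.

The two curves also behave differently at both ends. At $D=0$, $R_{NA}$ has infinite slope, while $R_c$ is linear on $[0,p/2]$. As $D\to1/2$, (\ref{eqn_vertices}) gives $R_c(D)\sim2p(1-2D)\log2$, while $R_{NA}(D)=O((1-2D)^2)$. Thus, the ratio of the optimal rate to the lower bound is unbounded at low rates.

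\section{Extension to Zero-Delay Codes}
\label{sect_zd}

In this section, we remove the delay of the lossless code, and use the variable-rate model of \cite{km12} with unlimited decoder memory. At time $t$, the encoder sends a binary word $W_t$, which is a causal function of the source. The word belongs to a finite prefix-free set determined by $W^{t-1}$, and this set may consist of the empty word alone. The decoder forms $Y_t$ from $W^t$. The rate is the limit superior of the expected number of bits per letter, and $R_{zd}(D)$ is the infimum of the rates at distortion at most $D$. The timing problem is the same as before, except that a reset now costs one bit.

\begin{theorem}
For a binary Markov source with any distortion measure, $R_{zd}(D)$, in bits, is given by the right side of (\ref{eqn_binary}) with $R(k,l)$ replaced by
\begin{equation}
\frac{p_1(l)+p_0(k)}{p_1(l)\,k+p_0(k)\,l}.
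\end{equation}
\end{theorem}

\begin{Proof}
Fix $n$, $\lambda\geq 0$, the prefix-free sets and the decoder. Minimizing the expected total length plus $\lambda$ times the expected total distortion is a Markov decision problem with state $(X_t,W^{t-1})$. We may therefore take $W_t=f_t(X_t,W^{t-1})$. Define resets as in Lemma~\ref{lem_timing}, with $W$ in place of $Y$. They again form a timing policy, and the total distortion is at least $\mathcal{D}$. At a reset, the prefix-free set has at least two words, so none of them is empty. The expected total length is thus at least $\E[N]$. Conversely, any timing policy attains length $\E[N]$ and distortion $\mathcal{D}$, by sending each sample as one bit and the empty word at all other times. The proof of Theorem~\ref{thm_binary} now applies with $h(p_x(k))$ replaced by $1$.
\end{Proof}

\section{Conclusion}

In this paper, we determined the causal rate-distortion function of binary Markov sources under any distortion measure, and of positively correlated $q$-ary symmetric Markov sources under Hamming distortion. Following the timing approach of \cite{toyu13}, we indexed the problem by the instants at which the decoder's posterior is reset. For binary sources this is an equivalence, and it also settles the zero-delay variable-rate problem. For symmetric sources, the value of the timing problem supplies a potential function which shows that partial descriptions bring no gain. Our results do not cover general Markov sources on three or more letters, where partial descriptions can help, or the fixed-rate problem of \cite{wly17}.

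\end{document}
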